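\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\gp}{\mathsf p}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\at}{at}

\title[Kinetic particles with critical interactions]{Kinetic particle systems with critical Morrey interactions: dimension-free theory and the blow-up threshold}
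\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a solution theory for $N$ kinetic particles with pair interactions in the critical kinetic Morrey class, under a smallness condition independent of $N$. Solutions start from every configuration. They are unique in law among those for which a fixed power $p>1$ of the drift is almost surely integrable in time. For mean-field systems we prove propagation of chaos at rate $1/N$ from arbitrary independent data, uniformly in time in the presence of friction and confinement. For interactions of size $|v|^{-1}+|x|^{-1/3}$ we remove the smallness condition: the mean-field limit holds until a fixed fraction of the mass concentrates. For the alignment forces $\gamma a\,v/|v|^2$, with symmetric measurable rates $|a|\le1$, the blow-up threshold is $\gamma=2d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
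\tableofcontents

\section{Introduction}

\subsection{Brief overview}
We study the particle system
\begin{equation}\label{eq:sys}
\begin{cases}
dX^i_t=V^i_t\,dt,\\[1mm]
dV^i_t=-\vartheta(X^i_t+V^i_t)\,dt-b^i(t,Z_t)\,dt+\sqrt2\,dW^i_t,
\end{cases}
\qquad b^i(t,z)=\sum_{j\ne i}K_{ij}(t,z^i,z^j).
\end{equation}
Here $Z^i=(X^i,V^i)$ takes values in $E:=\R^{2d}$, $1\le i\le N$, and the $W^i$ are independent Brownian motions. The parameter $\vartheta\in\{0,1\}$ switches friction and confinement on or off. The Borel kernels $K_{ij}$ may be singular in time, position and velocity, at the order left invariant by the kinetic dilation $(t,x,v)\mapsto(r^2t,r^3x,rv)$. When $K_{ij}=K/N$, the expected limit as $N\to\infty$ is the McKean--Vlasov equation
\begin{equation}\label{eq:mv}
\begin{gathered}
dX_t=V_t\,dt,\qquad dV_t=-\vartheta(X_t+V_t)\,dt-b_\mu(t,Z_t)\,dt+\sqrt2\,dW_t,\\
b_\mu(t,z)=\int_E K(t,z,z')\,\mu_t(dz'),\qquad \mu_t=\Law(Z_t).
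\end{gathered}
\end{equation}

Jabir, Kinzebulatov and Yue \cite{JKY} constructed weak solutions and a Feller propagator for kinetic SDEs whose drift is small in the critical kinetic Morrey class $\mathcal M^q_{\mathcal K}$, $q>1$. They also showed that a large drift can destroy weak existence. Their motivating example is \eqref{eq:sys}, viewed as one SDE in dimension $dN$. As they point out, their smallness constant depends on the dimension, so it gives no condition on the interaction that is independent of $N$.

In this paper we obtain such a condition for the whole class. We then use it to study the limits $N\to\infty$ and $t\to\infty$, and to locate the blow-up threshold for their alignment model.

\subsection*{Examples}
The following kernels are covered, see Proposition \ref{prop:examples}.

1.~For $\vartheta=0$, the kernels $K_0(t,z-z')$ and the external fields $K_0(t,z)$, where $K_0\in\mathcal M^q_{\mathcal K}+L^\infty$ and $q>1$ is arbitrary.

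2.~For $d\ge2$ and either value of $\vartheta$, the swarming kernels of \cite{JKY},
\begin{equation}\label{eq:swarm}
K(t,z,z')=a(t,z,z')\Big[\kappa\frac{x-x'}{|x-x'|^{4/3}}+\gamma\frac{v-v'}{|v-v'|^2}\Big],
\end{equation}
where $a$ is bounded and measurable. For $d=2$ these kernels are in general not locally square integrable.

\subsection{Main contributions}
Fix $1<p<q<2$. Theorem \ref{thm:sde} gives weak well-posedness of \eqref{eq:sys} from every configuration, including total collision. The only assumption is that, for each $i$, the Morrey norms of the kernels $K_{ij}$ add up to at most $\eps(d,p,q)$. Uniqueness holds among all solutions with $\int_0^T|b|^p\,dt<\infty$ almost surely. Krylov estimates are a consequence of this condition and need not be assumed. For $\vartheta=1$, the system forgets its initial state at an exponential rate independent of $N$.

Theorem \ref{thm:chaos} proves propagation of chaos with error $k^2/N$ for $k$ particles. The initial laws are arbitrary and may be Dirac masses. For $\vartheta=1$ the error is uniform in time.

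Theorems \ref{thm:large} and \ref{thm:sharp} concern interactions that are not small. For kernels of the size of \eqref{eq:swarm}, with any $\gamma$ and $\kappa$, the mean-field limit holds as long as the limit has no large atom. If $a$ is symmetric, $|a|\le1$, $\gamma<2d$, and $\kappa$ is small in terms of $\gamma$, then it holds for all times. The value $2d$ is sharp, by Proposition \ref{prop:collapse}.

We do not treat the endpoints $p=1$ and $\gamma=2d$, nor supercritical forces such as the Coulomb force. Theorems \ref{thm:large} and \ref{thm:sharp} carry no rate.

\subsection{Our approach}
1.~The basic tool is an inequality for an \emph{arbitrary} pair $Y$ of kinetic It\^o processes with drift $\beta$:
\[
\E\int_0^h|g(t,Y_t)|^p\,dt\le C[g]_q^p\Big(h^{1-p/2}+\E\int_0^h|\beta_t|^p\,dt\Big),
\]
where $[g]_q$ is a Morrey norm. The same power appears on both sides, so the estimate closes one pair at a time, and the dimension $dN$ never enters. The proof uses Hedberg's splitting \cite{He} and an $A_1$ majorant, as does the Adams estimate in \cite{JKY}. We build the majorant by the algorithm of Rubio de Francia \cite{RdF}.

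2.~To differentiate a solution of the backward equation in $v^i$, we expand around the dynamics in which only particle $i$ is decoupled. The derivative then falls on one Gaussian factor. The resulting inequalities are summed over $i$, in the manner of Dobrushin \cite{Do}. Decoupling a second particle gives the rate $1/N$.

3.~A large interaction acts as a small one when each particle has only a small fraction of close neighbours. Below the threshold, a localized virial argument keeps this fraction small. Such arguments are familiar for the Keller--Segel equation, see \cite{SS}.

\subsection{Literature on singular kinetic SDEs and particle systems}
The closest work is \cite{JKY}. It follows the non-degenerate and stable theories of \cite{Ki2,KY}, and the Kato class theory of Ren and Zhang \cite{RZ}. For non-degenerate particles with form-bounded interactions, which are locally square integrable, Kinzebulatov \cite{Ki1} obtained conditions that do not degenerate as $N\to\infty$.

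Propagation of chaos for singular kinetic SDEs is studied in \cite{HJMRZ}, for moderate interactions, and in \cite{HZZ}. For forces that depend on position only, much stronger singularities have been reached \cite{BDJ,DJ,FW,JW,NN}. These include the three-dimensional Coulomb force without noise, for short times \cite{HL}. Such forces preserve phase-space volume, whereas the second term of \eqref{eq:swarm} does not. For sharp rates and time-uniform estimates in other settings, see \cite{La,LL,CRT}.

If $d=2$, $a\equiv1$ and $\kappa=\vartheta=0$, the velocities form the Keller--Segel particle system. Its threshold and its mean-field limit are studied in \cite{CP,FJ,BJW,Ta}. Theorem \ref{thm:sharp} shows that the same threshold governs all symmetric measurable rates $|a|\le1$, for which there is no gradient structure.

\subsection*{Notations}
\begin{itemize}
\item We write $z=(x,v)$ for a point of $E$, and also $z=(z^1,\dots,z^N)$ for a point of $E^N$. We put $\nabla_i=\nabla_{v^i}$ and $b\cdot\nabla=\sum_ib^i\cdot\nabla_i$.
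\item The exponents $1<p<q<2$ are fixed. Unless stated otherwise, $C$ depends only on $d,p,q$.
\item $\Lip_i\varphi$ is the Lipschitz constant of $\varphi$ in $z^i$. The distance $W_1(\mu,\nu)$ is the supremum of $\int\varphi\,d(\mu-\nu)$ over $\varphi\in C_b^\infty$ with $\Lip_i\varphi\le1$ for all $i$.
\item For $S\subset\{1,\dots,N\}$, we put $Z^S=(Z^i)_{i\in S}$.
\item Kernels are finite Borel functions, defined for all $t\in\R$.
\end{itemize}

\section{Kinetic Gaussian kernels and the Morrey class}

\subsection{The Gaussian kernels}
A \emph{kinetic It\^o process} with drift $\beta$ and diffusivity $\sigma$ is a solution of
\[
dX_t=V_t\,dt,\qquad dV_t=-\vartheta(X_t+V_t)\,dt-\beta_t\,dt+\sqrt{2\sigma}\,dW_t,
\]
where $\beta$ is progressively measurable and a.s.\ locally integrable. A \emph{system} is a finite family of such processes on one filtered space, driven by independent Brownian motions.

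Let $B(x,v)=(v,-\vartheta(x+v))$. For $\beta=0$, the transition density $\gp^\sigma_\tau(z,\cdot)$ is Gaussian, with mean $e^{\tau B}z$ and covariance $\sigma\Sigma_\tau$. Put
\[
\alpha:=\frac\vartheta2-\frac14,\qquad \omega(\tau):=(1+\tau^{-1/2})e^{-\tau/4}.
\]

\begin{lemma}\label{lem:gauss}
For $\sigma\in\{1,2\}$ we have $\gp^\sigma_\tau\le C\gp^4_\tau$ and $|e^{\tau B}|\le Ce^{-\alpha\tau}$. The derivatives in the starting point satisfy
\[
|\nabla_v\gp^\sigma_\tau|\le C\omega(\tau)e^{-\alpha\tau}\gp^{2\sigma}_\tau,\qquad
|\nabla_z\gp^\sigma_\tau|\le C(1+\tau^{-3/2})e^{-\vartheta\tau/2}\gp^{2\sigma}_\tau .
\]
\end{lemma}

\begin{proof}
The derivative in a direction $\xi$ is at most $C|\Sigma_\tau^{-1/2}e^{\tau B}\xi|\,\gp_\tau^{2\sigma}$. Let $D_\tau=\operatorname{diag}(\tau^{3/2},\tau^{1/2})$. The matrix $D_\tau^{-1}\Sigma_\tau D_\tau^{-1}$ is bounded and uniformly positive definite for $\tau\le1$, and for all $\tau$ if $\vartheta=0$. In the same range, $|D_\tau^{-1}e^{\tau B}\xi|\le C(\tau^{-3/2}|\xi_x|+\tau^{-1/2}|\xi_v|)$. If $\vartheta=1$ and $\tau\ge1$, then $\Sigma_\tau\ge\Sigma_1$, and $B$ is diagonalizable with eigenvalues of real part $-1/2$.
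\end{proof}

\subsection{The Morrey class}
For Borel $f\ge0$ on $\R\times E^2$, define the space-time semigroup
\[
\sP_\tau f(t,z,z')=\iint f(t+\tau,y,y')\,\gp^4_\tau(z,y)\,\gp^4_\tau(z',y')\,dy\,dy'.
\]

\begin{definition}
For a Borel function $g$ on $\R\times E^2$, put
\[
[g]_q:=\sup_{\xi\in\R\times E^2}\ \sup_{0<h\le1}\ h^{1/2}\Big(\frac1h\int_0^h\sP_\tau|g|^q(\xi)\,d\tau\Big)^{1/q}.
\]
\end{definition}

Clearly $[g]_q\le\sup|g|$. Recall that the norm of \cite{JKY} is
\[
\norm{K_0}_{\mathcal M^q_{\mathcal K}}=\sup r\Big(\frac1{|\mathcal B_r|}\int_{\mathcal B_r}|K_0|^q\Big)^{1/q}.
\]
The supremum is over all balls $\mathcal B_r\subset\R^{1+2d}$ for a metric equivalent to
\[
\rho\big((t,x,v),(s,y,w)\big)=\max\{|s-t|^{1/2},\,|w-v|,\,|y-x-(s-t)v|^{1/3}\}.
\]
This class grows as $q$ decreases, so the restriction $q<2$ loses nothing. Put
\[
g_*(z,z'):=|v-v'|^{-1}+|x-x'|^{-1/3}.
\]

\begin{proposition}\label{prop:examples}
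\textup{(i)} Let $\vartheta=0$. If $g=K_0(t,z-z')$ or $g=K_0(t,z)$, then $[g]_q\le C\norm{K_0}_{\mathcal M^q_{\mathcal K}}$.

\textup{(ii)} Let $d\ge2$. Then $[g_*]_q\le C$. The same bound holds for $(t,z,z')\mapsto g_*(z(t),z)$, for every Borel path $z(\cdot)$.
\end{proposition}

The proof is in Appendix \ref{app}.

\section{Main results}

\subsection{Hypothesis and weak solutions}\

\medskip\noindent\textbf{Hypothesis $(\mathrm H)$.} We have $K_{ij}=K^{\rm s}_{ij}+K^{\rm b}_{ij}$, where
\[
\max_i\sum_{j\ne i}[K^{\rm s}_{ij}]_q\le\eps,\qquad
\max_i\sum_{j\ne i}\sup|K^{\rm b}_{ij}|\le\Lambda .
\]
Here $\Lambda<\infty$ is arbitrary if $\vartheta=0$, and $\Lambda=0$ if $\vartheta=1$.

\begin{definition}
A \emph{$p$-solution} of \eqref{eq:sys}, started at time $s\ge0$, is a weak solution such that $\int_s^T|b(t,Z_t)|^p\,dt<\infty$ a.s.\ for every $T$. A \emph{solution} of \eqref{eq:mv} is a weak solution such that $t\mapsto\iint|K|^p\,d\mu_t\,d\mu_t$ is integrable on compact time intervals.
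\end{definition}

\begin{theorem}[Dimension-free SDE theory]\label{thm:sde}
There is $\eps=\eps(d,p,q)>0$ such that the following hold under $(\mathrm H)$, for every $N\ge2$, with $C=C(d,p,q,\Lambda)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item From every $(s,z)$ there is a $p$-solution, and it is unique in law. For $t\ge s$, $h\le1$, $i\ne j$ and Borel $g$,
\[
\E\int_t^{t+h}|b^i(r,Z_r)|^p\,dr\le Ch^{1-p/2},\qquad
\E\int_t^{t+h}|g(r,Z^i_r,Z^j_r)|^p\,dr\le C[g]_q^p\,h^{1-p/2}.
\]
\item These solutions form a strong Markov family. For $t>s$, the law of $Z_t$ is continuous in $z$ in total variation. The transition operators preserve $C_\infty(E^N)$ and converge strongly to the identity there as $t-s\to0$.
\item If $\vartheta=1$, then any two $p$-solutions $Z,Z'$ started at time $0$ satisfy, for every coupling of their initial data and every $S$,
\[
W_1\big(\Law Z^S_T,\Law Z'^S_T\big)\le C|S|\,e^{-T/4}\Big(1+\max_i\E|Z^i_0-Z'^i_0|\Big).
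\]
\end{enumerate}
\end{theorem}

The single SDE of \cite{JKY} is the case $N=2$, $K_{12}=b(t,z)$, $K_{21}=0$.

\subsection{The mean-field limit}
In the remaining statements, $K_{ij}=K/N$. Let the initial states $Z^i_0$ be independent, with laws $\mu^i_0$, and put $\mu_0=N^{-1}\sum_i\mu_0^i$. Given the path law $Q$ of a solution of \eqref{eq:mv} started from $\mu_0$, put
\[
Q^i:=\frac{d\mu_0^i}{d\mu_0}(Z_0)\,Q,
\]
and let $\mu^i_t$ be the marginals of $Q^i$. For identically distributed data, $\mu^i_t=\mu_t$.

\begin{theorem}[Propagation of chaos]\label{thm:chaos}
There is $\eps=\eps(d,p,q)>0$ with the following property. Let $K=K^{\rm s}+K^{\rm b}$ with $[K^{\rm s}]_q\le\eps$ and $|K^{\rm b}|\le\Lambda$, where $\Lambda=0$ if $\vartheta=1$. Then \eqref{eq:mv} has a global solution from every initial law, and its marginals are unique. For all $N\ge2$, $S$ and $T$,
\[
W_1\Big(\Law Z^S_T,\bigotimes_{i\in S}\mu^i_T\Big)
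+\int_{(T-1)_+}^T\Big\|\Law Z^S_t-\bigotimes_{i\in S}\mu^i_t\Big\|_{\rm TV}dt
\le Ce^{C(1-\vartheta)T}\,\frac{|S|^2}{N},
\]
where $C=C(d,p,q,\Lambda)$.
\end{theorem}

\subsection{Large interactions and the threshold}
Now let $\vartheta=0$ and $d\ge2$, and let the $Z^i_0$ be independent with common law $\mu_0$. Assume that, for some $\gamma,\kappa,\Lambda\ge0$,
\begin{equation}\label{eq:kbar}
|K(t,z,z')|\le\bar K(z,z'):=\gamma|v-v'|^{-1}+\kappa|x-x'|^{-1/3}+\Lambda.
\end{equation}
We say that \emph{the particles follow $(\mu_t)$ on $[0,T]$} if there are stopping times $\zeta_N$ on path space with three properties:
\begin{itemize}
\item \eqref{eq:sys} has a $p$-solution up to $\zeta_N$, unique in law up to that time;
\item $\PP(\zeta_N>T)\to1$;
\item $\mu^N_t:=N^{-1}\sum_i\delta_{Z^i_t}$ converges weakly to $\mu_t$, uniformly on $[0,T]$, in probability.
\end{itemize}
Let $\at(\mu)$ be the largest mass of an atom of the position or velocity marginal of $\mu$.

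\begin{theorem}[Arbitrary strength]\label{thm:large}
Assume \eqref{eq:kbar}. There is $m=m(d,p,q,\gamma+\kappa)>0$ with the following properties. If $\at(\mu_0)<m$, then \eqref{eq:mv} has a solution on some interval $[0,T]$, $T>0$, such that $\at(\mu_t)<m$ for all $t\le T$. On any interval $[0,T]$ on which such a solution exists, the particles follow it.
\end{theorem}

\begin{theorem}[Global theory below the threshold]\label{thm:sharp}
Let $0\le\gamma<2d$. There is $\kappa=\kappa(d,p,q,\gamma)>0$ such that the following holds. Let
\[
K=\gamma\,a(t,z,z')\frac{v-v'}{|v-v'|^2}\one_{v\ne v'}+F(t,z,z'),\qquad |F|\le\kappa|x-x'|^{-1/3}+\Lambda,
\]
where $a$ is Borel, $|a|\le1$, and $a(t,z,z')=a(t,z',z)$. Suppose that the velocity marginal of $\mu_0$ has no atoms. Then \eqref{eq:mv} has a global solution, its marginals are unique, and the particles follow it on every interval $[0,T]$.
\end{theorem}

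\section{Collapse above the threshold (blow-up)}

The classical Keller--Segel computation, cf.\ \cite{CP,FJ}, shows that $2d$ cannot be increased in Theorem \ref{thm:sharp}. It also shows that Theorems \ref{thm:sde} and \ref{thm:chaos} need a smallness condition.

\begin{proposition}\label{prop:collapse}
In the setting of Theorem \ref{thm:sharp}, take $a\equiv1$, $F=0$ and $\gamma>2d$. If a weak solution of \eqref{eq:sys} exists up to a stopping time $\zeta$, then, for every $N\ge2$,
\[
\E\zeta\le\frac{\E|V^1_0-\E V^1_0|^2}{\gamma-2d}.
\]
\end{proposition}

\begin{proof}
By the occupation times formula, $V^i_t\ne V^j_t$ for a.e.\ $t<\zeta$. Let $R=\sum_i|V^i-\bar V|^2$, where $\bar V$ is the mean velocity. By It\^o's formula, $R_t+(N-1)(\gamma-2d)t$ is a local martingale up to $\zeta$. Since $R\ge0$, localization gives $(N-1)(\gamma-2d)\E\zeta\le\E R_0$. Finally, $\E R_0=(N-1)\E|V^1_0-\E V^1_0|^2$.
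\end{proof}

\section{Main Krylov-type estimate}

\subsection{Weights}
For Borel $f:\R\times E^2\to[0,\infty]$, put
\[
\sM f=\sup_{0<h\le1}\frac1h\int_0^h\sP_\tau f\,d\tau,\qquad \tn f=[f^{1/p}]_q^p .
\]
Rational $h$ suffice in the supremum, so $\sM f$ is Borel. Both $\sM$ and $\tn\cdot$ are countably subadditive; for the latter this is Minkowski's inequality with exponent $q/p>1$.

\begin{lemma}\label{lem: max}
There is $A_0\ge1$ such that $\tn{\sM f}\le A_0\tn f$.
\end{lemma}

\begin{proof}
Let $\tn f=1$ and fix $h\le1$. Let $\xi_\tau$ be the Markov process with semigroup $\sP_\tau$, started at an arbitrary point. By Jensen's inequality, the averages in $\sM f$ over lengths in $[h,1]$ are at most $h^{-p/2}$.

Let $f^*$ be the one-dimensional Hardy--Littlewood maximal function of $\tau\mapsto f(\xi_\tau)\one_{[0,2h]}(\tau)$. The Markov property gives
\[
\sM f(\xi_\tau)\le h^{-p/2}+\E[f^*(\tau)\mid\mathcal F_\tau],\qquad \tau\le h.
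\]
By the maximal inequality and the Markov property at time $h$,
\[
\E\int_0^h(\sM f)^{q/p}(\xi_\tau)\,d\tau\le Ch^{1-q/2}+C\,\E\int_0^{2h}f^{q/p}(\xi_\tau)\,d\tau\le Ch^{1-q/2}.\qedhere
\]
\end{proof}

We call a Borel function $G:\R\times E^2\to[1,\infty]$ a \emph{weight} if $[G]_q\le4$ and $\sM(G^p)\le2A_0G^p$ everywhere. If $G$ is a weight, so is $G\wedge n$ for $n\ge1$.

\begin{lemma}[Majorant and Hedberg inequality]\label{lem:weight}
If $[g]_q\le1$, there is a weight $G$ with $|g|\le G$ everywhere. If $g$ depends only on $t$, so does $G$. Every weight satisfies
\begin{equation}\label{eq:hedberg}
\int_0^h\sP_\tau G^p\,d\tau\le Ch^{1-p/2}\quad(h\le1),\qquad
\int_0^\infty\omega(\tau)\sP_\tau G^p\,d\tau\le CG^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G^p=\sum_{n\ge0}(2A_0)^{-n}\sM^n(1+|g|^p)$. Then $\tn{G^p}\le4$ and $\sM(G^p)\le2A_0G^p$.

The first bound in \eqref{eq:hedberg} is H\"older's inequality. For dyadic $h\le1$ we therefore have
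\[
\int_{h/2}^h\omega\,\sP_\tau G^p\,d\tau\le Ch^{1/2}\min\{G^p,h^{-p/2}\}.
\]
Summing separately over $h\le G^{-2}$ and $h>G^{-2}$ gives $CG^{p-1}$. By the semigroup property, $\int_n^{n+1}\sP_\tau G^p\,d\tau\le C$. Hence the integral over $(1,\infty)$ is at most $C\le CG^{p-1}$.
\end{proof}

\subsection{The estimate for one pair}

\begin{proposition}[Krylov-type estimate]\label{prop:krylov}
Let $Y=(Y^1,Y^2)$ be a system with diffusivities in $\{1,2\}$ and drift $\beta=(\beta^1,\beta^2)$. Let $\varrho\ge0$ be bounded, with $\varrho(s+\tau)\le\varrho(s)e^{-\tau/4}$ for $s,\tau\ge0$. Then, for every weight $G$ and every $t$,
\[
\E\int_0^\infty\varrho(\tau)G^p(t+\tau,Y_\tau)\,d\tau
\le C\,\E\int_0^\infty\varrho(\tau)\big(\sP_\tau G^p(t,Y_0)+|\beta_\tau|^p\big)\,d\tau .
\]
\end{proposition}

\begin{proof}
We may assume that the right side is finite. By monotone convergence, we may also assume that $G$ is bounded.

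Let $P^0_\tau$ be the semigroup on $E^2$ of the system without drift. Let $\bar P_\tau$ be the one with both diffusivities equal to $4$. Take $\tau$ with $\varrho(\tau)>0$, and $0\le\varphi\in C_c^\infty(E^2)$. It\^o's formula for $P^0_{\tau-s}\varphi(Y_s)$ and Lemma \ref{lem:gauss} give
\[
\E\varphi(Y_\tau)\le C\,\E\bar P_\tau\varphi(Y_0)
+C\int_0^\tau\big(1+(\tau-s)^{-1/2}\big)\,\E\big[|\beta_s|\,\bar P_{\tau-s}\varphi(Y_s)\big]\,ds .
\]
For a.e.\ such $\tau$, both sides are integrals of $\varphi$ against finite measures. The inequality therefore extends to $\varphi=G^p(t+\tau,\cdot)$.

Multiply by $\varrho(\tau)$ and integrate. Since $\varrho(\tau)(1+(\tau-s)^{-1/2})\le\varrho(s)\omega(\tau-s)$, the bound \eqref{eq:hedberg} shows that the last term contributes at most
\[
C\,\E\int_0^\infty\varrho(s)|\beta_s|\,G^{p-1}(t+s,Y_s)\,ds .
\]
Now use $C|\beta|G^{p-1}\le\frac12G^p+C'|\beta|^p$, and absorb the first term, whose integral is finite.
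\end{proof}

Taking $\varrho(\tau)=e^{-\tau/4}\one_{[0,h]}(\tau)$ and shifting time, we obtain the following.

\begin{corollary}\label{cor:krylov}
For every such system, all Borel $g$, and all $t\ge0$, $h\le1$,
\[
\E\int_t^{t+h}|g(s,Y_s)|^p\,ds\le C[g]_q^p\Big(h^{1-p/2}+\E\int_t^{t+h}|\beta_s|^p\,ds\Big).
\]
\end{corollary}

The next lemma allows us to pass to the limit in measurable kernels.

\begin{lemma}\label{lem:limit}
Let continuous $E^2$-valued processes $Y^n$ converge in law to $Y^\infty$. Suppose that $\E\int_0^T|g(t,Y^n_t)|^p\,dt\le C_1[g]_q^p$ for all finite $n$ and all Borel $g$. Then the same holds for $n=\infty$. If $[K]_q<\infty$, then $\sup_{n\le\infty}\E\int_0^T|K-K'|(t,Y^n_t)\,dt$ can be made arbitrarily small by a choice of $K'\in C_c$.
\end{lemma}

\begin{proof}
For $\tau\le1$, the kernel of $\sP_\tau$ is at most $C\tau^{-4d}$. H\"older's inequality gives $[g]_q\le C\norm g_{L^{8d+2}}$. Hence the occupation measures of the $Y^n$ have densities bounded in some $L^r$, $r>1$. These measures converge weakly, so they converge against every bounded Borel function. Monotone convergence gives the first assertion.

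For the second, truncate $K$ at height $M$, with error at most $C_1[K]_q^pM^{1-p}$. Then cut off its support, using tightness, and approximate the result in $L^{8d+2}$.
\end{proof}

\subsection{The estimate for $N$ particles}\label{sec:setting}
If $\vartheta=0$, the kinetic dilation with factor $r\le1$ replaces a kernel $K$ by $rK(r^2t,r^3x,rv,r^3x',rv')$. This does not increase $[K^{\rm s}]_q$, and it multiplies $\Lambda$ by $r$. Choose $r$ with $r\Lambda\le\eps$, and rename $3\eps$ as $\eps$. By Lemma \ref{lem:weight}, it suffices to prove Theorems \ref{thm:sde} and \ref{thm:chaos} when
\begin{equation}\label{eq:dom}
|K_{ij}|\le a_{ij}G_{ij},\qquad \sum_{j\ne i}a_{ij}\le\eps,
\end{equation}
for some numbers $a_{ij}>0$ and weights $G_{ij}$. In the mean-field case we take $a_{ij}=\eps/N$ and a single weight $G$. For an ordered pair $e=(i,j)$, we regard $G_e=G_{ij}(t,z^i,z^j)$ as a function on $\R\times E^N$. From now on $\eps$ is small in terms of $d,p,q$.

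\begin{lemma}\label{lem:apriori}
Let $Z$ be a system of $N$ processes with diffusivities in $\{1,2\}$. Suppose that $|\beta^i_s|\le\sum_ja_{ij}G_{ij}(s,Z_s)$, and that $|\beta|^p$ is a.s.\ locally integrable. Then
\begin{equation}\label{eq:occ}
\E\int_t^{t+h}G_e^p(s,Z_s)\,ds\le Ch^{1-p/2},\qquad h\le1 .
\end{equation}
If $Z$ starts from the point $z$ at time $t$, then
\begin{equation}\label{eq:occ2}
\E\int_0^\infty\omega(\tau)G_e^p(t+\tau,Z_{t+\tau})\,d\tau\le\sum_{e'}c_{ee'}G_{e'}^{p-1}(t,z),\qquad \sum_{e'}c_{ee'}\le C,
\end{equation}
where the numbers $c_{ee'}\ge0$ depend only on $(a_{ij})$ and $d,p,q$.
\end{lemma}

\begin{proof}
We may switch off the drift when $\int|\beta|^p$ reaches $n$, and let $n\to\infty$ at the end. For $\varrho$ as in Proposition \ref{prop:krylov}, the numbers
\[
y_e=\E\int_0^\infty\varrho\,G_e^p(t+\tau,Z_{t+\tau})\,d\tau,\qquad
y^0_e=\E\int_0^\infty\varrho\,\sP_\tau G^p_e(t,Z_t)\,d\tau
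\]
are then finite. Jensen's inequality gives $|\beta^i|^p\le\eps^{p-1}\sum_la_{il}G_{il}^p$. Hence Proposition \ref{prop:krylov} yields
\[
y_{ij}\le Cy^0_{ij}+C\eps^{p-1}\sum_l\big(a_{il}y_{il}+a_{jl}y_{jl}\big).
\]
This reads $y\le Cy^0+\mathsf Ay$, where $\mathsf A$ is a nonnegative matrix with row sums at most $2C\eps^p\le1/2$. Thus $y\le C\sum_{n\ge0}\mathsf A^ny^0$.

Now apply \eqref{eq:hedberg}. The choice $\varrho=e^{-\tau/4}\one_{[0,h]}$ gives \eqref{eq:occ}. The choice $\varrho=\omega(\cdot+\delta)$, with $\delta\downarrow0$, gives \eqref{eq:occ2}.
\end{proof}

\section{Dimension-free gradient estimate for the backward equation}\label{sec:grad}

Fix $T$. Let $U_\tau$ be the semigroup of $N$ particles with diffusivity $1$ and no drift. For $\varphi\in C_b^\infty(E^N)$ and a bounded Borel function $F$, put
\begin{equation}\label{eq:mild}
u(t)=U_{T-t}\varphi+\int_t^TU_{s-t}F(s)\,ds,\qquad 0\le t\le T.
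\end{equation}
The gradients $\nabla_iu$ exist everywhere and are bounded. For every system with diffusivities $1$ and $\E\int_t^T|\beta|\,ds<\infty$, we have
\begin{equation}\label{eq:ito}
\E u(t,Z_t)=\E\varphi(Z_T)+\E\int_t^T\big(F(s,Z_s)+\beta_s\cdot\nabla u(s,Z_s)\big)\,ds .
\end{equation}
Indeed, for $F\in C_c^\infty$ this is It\^o's formula. All terms are continuous under bounded pointwise convergence of $F$, so the monotone class theorem gives the general case.

In the rest of this section, the kernels are bounded and satisfy \eqref{eq:dom}. Then \eqref{eq:sys} is weakly well posed, by Girsanov's theorem. For bounded Borel $f$, Picard iteration gives a function $u$ of the form \eqref{eq:mild} with $F=f-b\cdot\nabla u$. We call it the \emph{backward solution with data $(\varphi,f)$}. By \eqref{eq:ito},
\begin{equation}\label{eq:rep}
u(t,z)=\E_{t,z}\Big[\varphi(Z_T)+\int_t^Tf(s,Z_s)\,ds\Big].
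\end{equation}

For a bounded function $w$ on $[0,T]\times E^N$ and $r\in\{p-1,p\}$, define
\[
\norm w_{(r)}:=\inf\Big\{\sum_ec_e:\ c_e\ge0,\ |w|\le e^{-\alpha(T-t)}\sum_ec_eG_e^r\ \text{ everywhere}\Big\}.
\]
These are seminorms, and they are finite because $G_e\ge1$. We abbreviate $\norm\cdot_{(p-1)}$ to $\norm\cdot$. Put
\[
\mathcal T_{ij}u:=K_{ij}\cdot\nabla_iu+K_{ji}\cdot\nabla_ju .
\]
Young's inequality $G_eG_{e'}^{p-1}\le\frac1pG_e^p+\frac{p-1}pG_{e'}^p$ gives
\begin{equation}\label{eq:young}
\norm{\mathcal T_{ij}u}_{(p)}\le a_{ij}\norm{\nabla_iu}+a_{ji}\norm{\nabla_ju}.
\end{equation}
Let $\mathsf d_i(f)$ be the infimum of $\norm{f-f'}_{(p)}$ over bounded Borel $f'$ that do not depend on $z^i$.

\begin{proposition}[Gradient estimate]\label{prop:grad}
The backward solution with data $(\varphi,f)$ satisfies
\[
\sum_i\norm{\nabla_iu}\le C\sum_i\big(\Lip_i\varphi+\mathsf d_i(f)\big).
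\]
If $K_{ij}=K_{ji}=0$ for some $i$ and all $j$, then $\norm{\nabla_iu}\le C(\Lip_i\varphi+\mathsf d_i(f))$.
\end{proposition}

\begin{proof}
Let $Z^{[i]}$ be the solution of \eqref{eq:sys} in which all the kernels $K_{ij}$, $K_{ji}$, $j\ne i$, are replaced by zero. By \eqref{eq:ito},
\begin{equation}\label{eq:cavity}
u(t,z)=\E_{t,z}\varphi(Z^{[i]}_T)+\int_t^T\E_{t,z}\Big(f-\sum_j\mathcal T_{ij}u\Big)(s,Z^{[i]}_s)\,ds .
\end{equation}
In this system, particle $i$ has density $\gp^1_{s-t}(z^i,\cdot)$. It is independent of the other particles, whose law does not depend on $z^i$.

Differentiate \eqref{eq:cavity} in $v^i$. A function $f'$ independent of $z^i$ contributes nothing, so we may subtract it. With $w=f-f'-\sum_j\mathcal T_{ij}u$, Lemma \ref{lem:gauss} gives
\[
|\nabla_iu(t,z)|\le Ce^{-\alpha(T-t)}\Lip_i\varphi
+C\,\E_{t,z}\int_0^{T-t}\omega(\tau)e^{-\alpha\tau}|w|(t+\tau,\hat Z_{t+\tau})\,d\tau .
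\]
Here $\hat Z$ is the system $Z^{[i]}$ with the diffusivity of particle $i$ changed to $2$. It satisfies \eqref{eq:occ2}, with coefficients that do not depend on $(t,z)$. Therefore $\norm{\nabla_iu}\le C\Lip_i\varphi+C\norm w_{(p)}$. By \eqref{eq:young},
\[
\norm{\nabla_iu}\le C\big(\Lip_i\varphi+\mathsf d_i(f)\big)+C\sum_j\big(a_{ij}\norm{\nabla_iu}+a_{ji}\norm{\nabla_ju}\big).
\]
After summation over $i$, the last term is at most $2C\eps\sum_i\norm{\nabla_iu}$, and can be absorbed. If particle $i$ does not interact, this term is absent.
\end{proof}

\section{Proof of Theorem \ref{thm:sde}}\label{sec:sde}

Put $K^n_{ij}=K_{ij}\one_{|K_{ij}|\le n}$. These kernels satisfy \eqref{eq:dom} with the same weights. Let $b^n$, $Z^n$ and $u^n$ denote the corresponding drift, process and backward solution.

\smallskip\noindent\emph{Step 1: Existence.}
By \eqref{eq:occ}, $\E\int_s^T|b^n(t,Z^n_t)|^p\,dt$ is bounded in $n$. Hence the laws of the $Z^n$ are tight, and we pass to a convergent subsequence. By Corollary \ref{cor:krylov}, Lemma \ref{lem:limit} applies to each pair of particles.

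In the martingale problem for $Z^n$, replace $K^n_{ij}$ by $K_{ij}$, with error $O(n^{1-p})$. Then replace $K_{ij}$ by a function in $C_c$, with an error that is small uniformly in $n$ and for the limit. It follows that the limit solves the martingale problem for $b$. It is a $p$-solution, by the first assertion of Lemma \ref{lem:limit}.

Lemma \ref{lem:apriori} and Corollary \ref{cor:krylov} give the bounds in (i) for \emph{every} $p$-solution.

\smallskip\noindent\emph{Step 2: Uniqueness.}
Let $Z$ be any $p$-solution from $(s,z)$. By \eqref{eq:ito},
\begin{equation}\label{eq:conv}
\E\Big[\varphi(Z_T)+\int_s^Tf(t,Z_t)\,dt\Big]-u^n(s,z)=\E\int_s^T\big((b^n-b)\cdot\nabla u^n\big)(t,Z_t)\,dt .
\end{equation}
Proposition \ref{prop:grad} bounds $|\nabla u^n|$ by a multiple of $\sum_eG_e^{p-1}$, uniformly in $n$. By \eqref{eq:occ} and dominated convergence, the right side of \eqref{eq:conv} tends to zero. Thus $(s,z)$ determines the law of $Z_T$.

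Regular conditional laws of a $p$-solution are a.s.\ $p$-solutions. The usual conditioning argument \cite[Section 6.2]{SV} now gives uniqueness in law and the strong Markov property.

\smallskip\noindent\emph{Step 3: The Feller properties.}
Let $f=0$ and $|\varphi|\le1$. By \eqref{eq:rep} and the Markov property, $(T-t)u^n$ is the backward solution with data $(0,u^n)$. Proposition \ref{prop:grad} gives
\[
|b^n\cdot\nabla u^n|\le C_{N,T}(T-t)^{-1}\sum_eG_e^p.
\]
For $h\le\min\{1,(T-t)/2\}$, \eqref{eq:mild} and \eqref{eq:hedberg} then yield
\[
|u^n(t)-U_hu^n(t+h)|\le C_{N,T}(T-t)^{-1}h^{1-p/2}.
\]
The function $U_hu^n(t+h)$ has Lipschitz constant at most $C_Nh^{-3/2}$. So $u^n(t,\cdot)$ has a modulus of continuity independent of $n$ and $\varphi$. This proves continuity in total variation.

By (i), $\E|Z_t-e^{(t-s)B}z|\le C_{N,T}(t-s)^{1/2}$ for $s\le t\le T$, uniformly in $z$. The assertions about $C_\infty$ follow from this bound and the strong continuity of $\varphi\mapsto\varphi\circ e^{\tau B}$ on $C_\infty$.

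\smallskip\noindent\emph{Step 4: Loss of memory.}
Let $\vartheta=1$ and $f=0$. Let $\varphi$ depend only on $z^S$, with $\Lip_i\varphi\le1$. Put $c_i=\Lip_i\varphi+\norm{\sum_j\mathcal T_{ij}u^n}_{(p)}$, where $\mathcal T_{ij}$ is formed with the truncated kernels. By \eqref{eq:young} and Proposition \ref{prop:grad}, $\sum_ic_i\le C|S|$.

Consider \eqref{eq:cavity} at $t=0$. Its first term is Lipschitz in $z^i$, with constant $Cc_ie^{-T/4}$. By \eqref{eq:occ}, the integral over $s\le1$ is bounded by $Cc_ie^{-T/4}$. By Lemma \ref{lem:gauss} and \eqref{eq:occ}, the integral over $s\ge1$ is Lipschitz in $z^i$, with constant at most
\[
Cc_i\sum_{1\le l\le T}e^{-l/2}e^{-(T-l)/4}\le Cc_ie^{-T/4}.
\]
Changing the coordinates one at a time, we obtain
\[
|u^n(0,z)-u^n(0,z')|\le Ce^{-T/4}\sum_ic_i\big(1+|z^i-z'^i|\big).
\]
Integrate against the coupling and let $n\to\infty$. This proves (iii). \qed

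\section{Proof of Theorem \ref{thm:chaos}}

Let $k=|S|\ge1$. Take $\varphi$ and $f$ that depend only on $t$ and $z^S$, with $\Lip_i\varphi\le1$ and $|f|\le\one_{[T-1,T]}(t)$. Then $\norm f_{(p)}\le C$.

For bounded $K$ and $A\subset\{1,\dots,N\}$, let $u_A$ be the backward solution with data $(\varphi,f)$ when only the interactions inside $A$ are kept. For $j\in A$, put $w_{A,j}=u_A-u_{A\setminus j}$.

\begin{lemma}[Second-order estimate]\label{lem:second}
We have $D:=\max_A\sum_{j\in A}\sum_i\norm{\nabla_iw_{A,j}}\le Ck^2$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:grad} gives
\begin{equation}\label{eq:first}
\sum_i\norm{\nabla_iu_A}\le Ck,\qquad \norm{\nabla_ju_A}\le C\one_{j\in S}\quad(j\notin A).
\end{equation}
By \eqref{eq:rep}, $u_A$ depends only on the coordinates in $A\cup S$. The function $w_{A,j}$ is the backward solution of the system $A$ with data $(0,f_{A,j})$, where
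\[
f_{A,j}=-\sum_{l\in A\setminus j}\mathcal T_{jl}u_{A\setminus j}.
\]
Since $a_{ij}=\eps/N$, \eqref{eq:young} and \eqref{eq:first} give
\begin{equation}\label{eq:source}
\norm{f_{A,j}}_{(p)}\le C\big(\one_{j\in S}+k/N\big).
\end{equation}

By Proposition \ref{prop:grad}, it suffices to bound $\sum_{j\in A}\sum_i\mathsf d_i(f_{A,j})$. The terms with $i\in S\cup\{j\}$ add up to at most $Ck^2$, by \eqref{eq:source}. The terms with $i\notin A\cup S$ vanish. For the remaining $i$, the function $f_{A\setminus i,j}$ does not depend on $z^i$, and
\[
f_{A\setminus i,j}-f_{A,j}=\mathcal T_{ji}u_{A\setminus j}+\sum_{l\in A\setminus\{i,j\}}\mathcal T_{jl}w_{A\setminus j,i}.
\]
Consequently,
\[
\mathsf d_i(f_{A,j})\le\frac\eps N\big(\norm{\nabla_ju_{A\setminus j}}+\norm{\nabla_iu_{A\setminus j}}\big)
+\eps\norm{\nabla_jw_{A\setminus j,i}}+\frac\eps N\sum_l\norm{\nabla_lw_{A\setminus j,i}}.
\]

We sum this over $i$ and $j$. The first term gives at most $Ck$, by \eqref{eq:first}. The second vanishes unless $j\in S$. In that case it is at most $Ck/N$, by the last assertion of Proposition \ref{prop:grad} and \eqref{eq:source}, since $i\notin S$. So it gives at most $Ck^2$. The third gives at most $\eps D$. Thus $D\le Ck^2+C\eps D$, and $D$ is finite.
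\end{proof}

\noindent\emph{Step 1: Occupation bounds and existence for the limit equation.}
Let $Q$ be any solution of \eqref{eq:mv} from $\mu_0$. Let $\bar Z^i,\tilde Z^i$, $1\le i\le N$, be independent, with $\bar Z^i$ and $\tilde Z^i$ both of law $Q^i$. They are kinetic It\^o processes with drift $b_\mu$, and $Q=N^{-1}\sum_iQ^i$.

The numbers $y_i=\E\int_t^{t+1}|b_\mu(s,\bar Z^i_s)|^p\,ds$ are finite, since $Q^i\le NQ$. By Jensen's inequality and Corollary \ref{cor:krylov},
\[
y_i\le\frac1N\sum_j\E\int_t^{t+1}|K(s,\bar Z^i_s,\tilde Z^j_s)|^p\,ds\le C\eps^p\big(1+\max_jy_j\big).
\]
Hence $y_i\le1$. For any two distinct processes $Y,Y'$ of this family, it follows that
\begin{equation}\label{eq:occmv}
\E\int_t^{t+1}G^p(s,Y_s,Y'_s)\,ds\le C .
\end{equation}

For the bounded kernels $K^n=K\one_{|K|\le n}$, equation \eqref{eq:mv} has a solution by the Girsanov--Pinsker contraction argument, cf.\ \cite{La0}. The preceding bounds hold for these solutions, uniformly in $n$. Apply Step 1 of Section \ref{sec:sde} to two independent copies. This produces a solution for $K$.

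\smallskip\noindent\emph{Step 2: Comparison.}
Let $u=u^n$ be the backward solution of the full system with kernel $K^n/N$. Apply \eqref{eq:ito} to $\bar Z$:
\[
\mathcal E_n:=\E\Big[\varphi(\bar Z_T)+\int_0^Tf(t,\bar Z_t)\,dt\Big]-\E u(0,Z_0)
=\sum_i\E\int_0^T\big(b^{n,i}(t,\bar Z_t)-b_\mu(t,\bar Z^i_t)\big)\cdot\nabla_iu\,dt .
\]
By \eqref{eq:occmv} and dominated convergence, replacing $K$ by $K^n$ in $b_\mu$ costs $o(1)$ as $n\to\infty$. Therefore
\[
\mathcal E_n=\frac1N\sum_{i,j}\E\int_0^T\Big(\one_{j\ne i}K^n(t,\bar Z^i_t,\bar Z^j_t)-K^n(t,\bar Z^i_t,\tilde Z^j_t)\Big)\cdot\nabla_iu(t,\bar Z_t)\,dt+o(1).
\]

Let $A=\{1,\dots,N\}$. If $j\notin S\cup\{i\}$, then $u_{A\setminus j}$ does not depend on $z^j$. Exchanging $\bar Z^j$ and $\tilde Z^j$ shows that we may replace $u$ by $w_{A,j}$ in the term $(i,j)$.

By Young's inequality and \eqref{eq:occmv}, every bounded $w$ satisfies
\[
\E\int_0^T|K(t,Y_t,Y'_t)|\,|w(t,\bar Z_t)|\,dt\le C\norm w\sum_{0\le l\le T}e^{-\alpha l}\le Ce^{(1-\vartheta)T/4}\norm w .
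\]
With \eqref{eq:first} and Lemma \ref{lem:second}, this gives
\[
\limsup_n|\mathcal E_n|\le\frac CNe^{(1-\vartheta)T/4}\big(Ck^2+(k+1)Ck\big).
\]

As in \eqref{eq:conv}, $\E u^n(0,Z_0)$ tends to $\E[\varphi(Z_T)+\int_0^Tf(t,Z_t)\,dt]$. Taking the supremum over $\varphi$ and $f$ proves the estimate. Undoing the dilation of Section \ref{sec:setting} changes only the constants. Finally, take identically distributed data and $k=1$, and let $N\to\infty$. This shows that the marginals of $Q$ are unique. \qed

\section{Removal of the smallness condition (Proof of Theorems \ref{thm:large} and \ref{thm:sharp})}

Let $B_r$ be the ball of radius $r$ in $\R^d$ centred at $0$. Fix a smooth, radial, radially nonincreasing $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$. For $r_0\in(0,1]$, put
\[
\Phi_v(\mu)=\sup_w\int\chi\Big(\frac{v-w}{r_0}\Big)d\mu,\qquad
\Phi_x(\mu)=\sup_y\int\chi\Big(\frac{x-y}{r_0^3}\Big)d\mu .
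\]
These functionals are weakly continuous. Let $\delta\in(0,1)$ be small in terms of $d,p,q$. We treat two cases together, choosing $m\in(0,1)$ in each.
\begin{itemize}
\item \emph{Case A} (Theorem \ref{thm:large}): $\Phi=\max\{\Phi_v,\Phi_x\}$ and $(\gamma+\kappa)m^{1-1/p}\le\delta$.
\item \emph{Case B} (Theorem \ref{thm:sharp}): $\Phi=\Phi_v$, $\gamma m^{1-1/p}\le\delta/2$ and $\kappa\le\delta/2$.
\end{itemize}
Put $\Lambda'=1+\Lambda+(\gamma+\kappa)/r_0$ and $h_0=(\delta/\Lambda')^2$. Suppose that $\Phi(\mu)\le m$ and $0\le\mu'\le\mu$. H\"older's inequality near the singularities gives, for every $z$,
\begin{equation}\label{eq:eff}
\int\bar K(z,z')\,\mu'(dz')\le\Lambda'+\delta\Big(\int g_*^p(z,z')\,\mu'(dz')\Big)^{1/p}.
\end{equation}
This inequality takes the place of Hypothesis $(\mathrm H)$.

\begin{lemma}[Uniqueness]\label{lem:unique}
Consider a solution of \eqref{eq:mv} on $[0,T]$ with $\Phi(\mu_t)\le m$ for all $t$. Put $H(t)=\sup_z\int g_*^p(z,z')\,\mu_t(dz')$ on $[0,T]$, and $H=0$ elsewhere. Then
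\begin{equation}\label{eq:H}
\int_t^{t+h}H\,ds\le Ch^{1-p/2},\qquad h\le h_0 .
\end{equation}
Two such solutions with the same initial law have the same marginals.
\end{lemma}

\begin{proof}
By lower semicontinuity, the supremum defining $H$ can be taken over a countable dense set. So, for each $n$, there is a Borel path $z(s)$ at which the integral is at least $\frac12(H(s)\wedge n)$. Proposition \ref{prop:examples}(ii) and Corollary \ref{cor:krylov} give, as $n\to\infty$,
\[
\int_t^{t+h}H\,ds\le Ch^{1-p/2}+C\,\E\int_t^{t+h}|b_\mu|^p\,ds<\infty
\]
whenever $[t,t+h]\subset[0,T]$. By \eqref{eq:eff}, $|b_\mu|\le\Lambda'+\delta H^{1/p}$. Absorbing the term with $\delta$ proves \eqref{eq:H}.

Let $\tilde\mu$ be a second solution, and put $\Delta(t)=\norm{\mu_t-\tilde\mu_t}_{\rm TV}$. Since $\bar K$ is symmetric, \eqref{eq:eff} gives
\[
\norm{b_\mu\mu_s-b_{\tilde\mu}\tilde\mu_s}_{\rm TV}\le\ell(s)\Delta(s),\qquad
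\ell:=2\Lambda'+\delta H^{1/p}+\delta\tilde H^{1/p}.
\]
Duhamel's formula around the free equation yields
\begin{equation}\label{eq:gronwall}
\Delta(t)\le C\int_0^t(t-s)^{-1/2}\ell(s)\Delta(s)\,ds .
\end{equation}

By \eqref{eq:H}, $h^{1/2}(h^{-1}\int_t^{t+h}\ell^p)^{1/p}\le C\delta$ for $h\le h_0$. Replacing $\ell(t)$ by $h_0^{1/2}\ell(h_0t)$ and $\Delta(t)$ by $\Delta(h_0t)$, we may assume $h_0=1$. Apply Lemma \ref{lem:weight} with the exponents $(p_1,p)$, $p_1=(1+p)/2$, in place of $(p,q)$. It gives a weight $G(t)$ with
\[
\ell\le C\delta G,\qquad \int_s^\infty\omega(t-s)G^{p_1}(t)\,dt\le CG^{p_1-1}(s).
\]
Multiply \eqref{eq:gronwall} by $e^{-t/4}G^{p_1}(t)$ and integrate. The finite number $J=\int e^{-t/4}G^{p_1}\Delta\,dt$ satisfies $J\le C\delta J$. Hence $\Delta=0$ a.e., and then everywhere, by weak continuity of the marginals.
\end{proof}

\begin{lemma}[Stopped particle system]\label{lem:stopped}
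Let $\Phi(\mu_0)<m$, and put $\zeta_N=\inf\{t:\Phi(\mu^N_t)\ge m\}$. Then \eqref{eq:sys} has a $p$-solution up to $\zeta_N$, unique in law.

Continue it without drift after $\zeta_N$, and let $Q^N$ be the empirical measure of the paths. The pairs $(Q^N,\zeta_N)$ are tight, with $\zeta_N\in[0,\infty]$. Every limit point $(Q,\zeta)$ a.s.\ has the following properties. The law $Q$ solves \eqref{eq:mv} from $\mu_0$ up to time $\zeta$. Its marginals satisfy $\Phi(Q_t)\le m$ up to that time, and $\Phi(Q_\zeta)=m$ if $\zeta<\infty$.
\end{lemma}

\begin{proof}
\emph{Local solutions.}
Start from a configuration with $\Phi<m$. Call a pair \emph{distant} if $|v^i-v^j|>r_0$ and, in Case A, also $|x^i-x^j|>r_0^3$. For each distant pair, multiply the kernel by the indicator of the same conditions with their right sides halved.

Each particle has at most $2mN$ partners that are not distant. By Proposition \ref{prop:examples}(ii), the modified system satisfies $(\mathrm H)$ with $\eps$ replaced by $C\delta$. It agrees with \eqref{eq:sys} until some $Z^i$ has moved by $r_0^3/4$. At that time we restart the construction. Theorem \ref{thm:sde} and localization \cite[Section 6.6]{SV} give existence and uniqueness up to the minimum of $\zeta_N$ and any restart time.

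\emph{Uniform bound.}
Switch off the drift at this minimum, or earlier if $\int|b|^p$ reaches $n$. Apply \eqref{eq:eff} with $\mu'=N^{-1}\sum_{j\ne i}\delta_{Z^j}$, and then Corollary \ref{cor:krylov}. The finite number $y=\max_i\E\int_t^{t+1}|\beta^i|^p\,ds$ satisfies
\[
y\le C\Lambda'^p+C\delta^p(1+y).
\]
So $y\le C\Lambda'^p$, independently of $N$, $n$ and the number of restarts. If the restart times accumulated at a finite time, the path would therefore have a limit there. This is impossible, because it moves by a fixed amount between restarts. Thus the solution exists up to $\zeta_N$, with the same bound.

\emph{The limit.}
The bound gives tightness of the law of $Z^1$. By exchangeability, it gives tightness of $Q^N$, see \cite{Sz}. Along a convergent subsequence, $(Z^1,Z^2)$ converges in law to $\E[Q\otimes Q]$, and Lemma \ref{lem:limit} applies to it.

Fix $\psi\in C_c^\infty(E)$, times $s<t$, and a bounded continuous functional $\Psi$ of the path up to time $s$. Let $\mathcal R_K(Q,\zeta)$ be the integral against $Q(dz)Q(dz')$ of
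\[
\Psi(z)\Big[\psi(z_t)-\psi(z_s)-\int_s^t\Big((v\cdot\nabla_x+\Delta_v)\psi(z_r)-\one_{r<\zeta}K(r,z_r,z'_r)\cdot\nabla_v\psi(z_r)\Big)dr\Big].
\]
At $(Q^N,\zeta_N)$, with the diagonal terms of $K$ omitted, this is an average of $N$ orthogonal martingale increments. It is thus $O(N^{-1/2})$ in $L^2$. For $K'\in C_c$, the functional $\mathcal R_{K'}$ is bounded and continuous, and its diagonal terms are $O(1/N)$. Lemma \ref{lem:limit} now gives $\E|\mathcal R_K(Q,\zeta)|=0$, as well as the required integrability of $|K|^p$.

Countably many choices of $\psi,\Psi,s,t$ identify the martingale problem. The assertions about $\Phi$ follow from its continuity and from $\mu^N_0\to\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
As $r_0\downarrow0$, $\Phi(\mu)$ decreases to $\at(\mu)$. Choose $r_0$ with $\Phi(\mu_0)<m$. In Lemma \ref{lem:stopped} we then have $\zeta>0$ a.s., which gives a local solution.

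Now take any solution with $\at(\mu_t)<m$ on $[0,T]$. By compactness of $[0,T]$, there is $r_0$ with $\Phi(\mu_t)<m$ on this interval. For each limit point, Lemma \ref{lem:unique} gives $Q_t=\mu_t$ for $t\le\zeta\wedge T$. This excludes $\zeta\le T$. Hence $\PP(\zeta_N>T)\to1$, and $(\mu^N_t)_{t\le T}$ converges to $(\mu_t)_{t\le T}$.
\end{proof}

The condition $\gamma<2d$ is used only in the next lemma.

\begin{lemma}[No concentration below the threshold]\label{lem:virial}
In Case B, let $\kappa$ be small in terms of $d,p,q,\gamma$. Let $r_0$ be small in terms of these parameters, $\Lambda$ and $\mu_0$. If a solution of \eqref{eq:mv} satisfies $\Phi(\mu_t)\le m$ on $[0,T]$, then it satisfies $\Phi(\mu_t)\le m/2$ there.
\end{lemma}

\begin{proof}
Apply the kinetic dilation that turns $r_0$ into $1$. It preserves $\gamma$ and $\kappa$, and replaces $\Lambda$ by $r_0\Lambda\le1$. In the new variables, $h_0$ is bounded below in terms of $d,p,q$. Hence \eqref{eq:H} gives
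\[
\int_I\sup_z\int|F(s,z,z')|\,\mu_s(dz')\,ds\le\eta_0:=C\kappa+r_0\Lambda
\]
for every time interval $I$ of length at most one.

Let $\nu_t$ be the velocity marginal. For $\psi\in C_c^2(\R^d)$, put $\Theta_\psi(v,w)=|\nabla\psi(v)-\nabla\psi(w)|/|v-w|$, with value $0$ on the diagonal. It\^o's formula and the symmetry of $a$ give
\begin{equation}\label{eq:virial}
\Big|\int\psi\,d(\nu_t-\nu_s)-\int_s^t\!\!\int\Delta\psi\,d\nu_\tau\,d\tau\Big|
\le\frac\gamma2\int_s^t\!\!\iint\Theta_\psi\,d\nu_\tau\,d\nu_\tau\,d\tau+\eta_0(1+t-s)\sup|\nabla\psi| .
\end{equation}

\emph{Choice of scale.}
Suppose that the conclusion fails at time $t$. After a translation in $v$, we have $\nu_t(B_2)>m/2$. Let $c,\eta\in(0,1/4)$. Among $\lceil1/\eta\rceil$ disjoint annuli, one has mass at most $\eta$. So there are $L=L(\eta)$ and $r\in[2/\eta,L]$ such that, with $R=r/\eta$,
\[
\nu_t(B_{2R}\setminus B_{\eta r})\le\eta,\qquad M:=\nu_t(B_{\eta r})\in(m/2,1].
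\]
Apply \eqref{eq:virial} to $\chi(2v/r)$ and to $\chi(v/R)$. For $(t-cr^2)_+\le s\le t$, this gives
\begin{equation}\label{eq:mass}
M-\theta\le\nu_s(B_r)\le\nu_s(B_R)\le M+\theta,\qquad \theta:=\eta+Cc+C\eta_0L .
\end{equation}

\emph{The case $t\ge cr^2$.}
Take $\psi(v)=|v|^2\chi(v/r)$. Then $\Delta\psi=2d$ on $B_r$, and $\Theta_\psi\le2$ on $B_r\times B_r$. Both functions are bounded by $C$. Outside $B_R\times B_R$ we have $\Theta_\psi\le C\eta$. By \eqref{eq:mass},
\[
\int\Delta\psi\,d\nu_s-\frac\gamma2\iint\Theta_\psi\,d\nu_s\,d\nu_s\ge2dM-\gamma M^2-C\theta\ge\frac{(2d-\gamma)m}2-C\theta .
\]
On the other hand, $\psi\ge0$ and $\int\psi\,d\nu_t\le5\eta r^2$. Use \eqref{eq:virial} with $s=t-cr^2$, and divide by $r^2$:
\[
5\eta+C\eta_0L\ge c\Big(\frac{(2d-\gamma)m}2-C\theta\Big).
\]
Choose first $c$, then $\eta$, and then $\eta_0$ so small that this inequality is false and $\theta\le m/4$. These choices depend only on $d,p,q,\gamma$.

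\emph{The case $t<cr^2$.}
Now \eqref{eq:mass} gives $\nu_0(B_L)\ge m/4$. In the original variables, this is the initial mass of a ball of radius $Lr_0$. The initial velocity law has no atoms, so this is impossible for small $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\kappa$ and $r_0$ as in Lemma \ref{lem:virial}, and so that $\Phi(\mu_0)<m$. For every limit point in Lemma \ref{lem:stopped}, Lemma \ref{lem:virial} excludes $\Phi(Q_\zeta)=m$. Hence $\zeta=\infty$ a.s., and $Q$ is a global solution.

By Lemma \ref{lem:virial} and the continuity of $t\mapsto\Phi(\mu_t)$, every solution from $\mu_0$ satisfies $\Phi(\mu_t)\le m/2$ at all times. Lemma \ref{lem:unique} shows that its marginals are unique. Thus $\zeta_N\to\infty$ in probability, and the particles follow this solution on every bounded interval.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:examples}}\label{app}

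(i) Under $\sP_\tau$, the processes $z-z'$ and $z$ are free kinetic processes, with diffusivities $8$ and $4$. Let $\rho$ be the distance from the starting point in space-time. For $\tau\le h$, their densities are at most
\[
C\tau^{-2d}e^{-c\rho^2/\tau}\le C\rho^{-4d}e^{-c\rho^2/(2h)}.
\]
Also $\int_{\{\rho\le r\}}|K_0|^q\le C\norm{K_0}^q_{\mathcal M^q_{\mathcal K}}r^{4d+2-q}$. Summing over dyadic $r$ and using $q<2$, we obtain
\[
\int_0^h\sP_\tau|g|^q\,d\tau\le C\norm{K_0}^q_{\mathcal M^q_{\mathcal K}}\sum_rr^{2-q}e^{-c'r^2/h}\le C\norm{K_0}^q_{\mathcal M^q_{\mathcal K}}h^{1-q/2}.
\]

(ii) Let $\xi$ be a Gaussian vector in $\R^d$ with covariance $s^2I$ and arbitrary mean. Then $\E|\xi|^{-\beta}\le C_{d,\beta}s^{-\beta}$ for $0<\beta<d$. For $\tau\le1$, the variances of velocity and position are comparable to $\tau$ and $\tau^3$. In both cases of (ii), it follows that $\sP_\tau g^q\le C\tau^{-q/2}$. It remains to integrate in $\tau$. \qed

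\begin{thebibliography}{99}

\bibitem{BDJ} D.~Bresch, M.~Duerinckx, P.-E.~Jabin, \emph{A duality method for mean-field limits with singular interactions}, preprint, 2024.

\bibitem{BJW} D.~Bresch, P.-E.~Jabin, Z.~Wang, \emph{Mean field limit and quantitative estimates with singular attractive kernels}, Duke Math. J. 172 (2023).

\bibitem{CP} P.~Cattiaux, L.~P\'ed\`eches, \emph{The 2-D stochastic Keller--Segel particle model: existence and uniqueness}, ALEA 13 (2016).

\bibitem{CRT} N.~Cazacu, A.~Richard, M.~Toma\v sevi\'c, \emph{Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates}, arXiv:2610.15852.

\bibitem{Do} R.~L.~Dobrushin, \emph{Prescribing a system of random variables by conditional distributions}, Theory Probab. Appl. 15 (1970).

\bibitem{DJ} M.~Duerinckx, P.-E.~Jabin, \emph{A duality method for mean-field limits with singular interactions: The 2D Vlasov--Poisson equation and fluctuations}, arXiv:2608.04104.

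\bibitem{FW} X.~Feng, Z.~Wang, \emph{Modulated Gibbs measure and mean-field limit for 3D Vlasov--Poisson--Fokker--Planck equations}, arXiv:2609.08640.

\bibitem{FJ} N.~Fournier, B.~Jourdain, \emph{Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes}, Ann. Appl. Probab. 27 (2017).

\bibitem{HJMRZ} Z.~Hao, J.-F.~Jabir, S.~Menozzi, M.~R\"ockner, X.~Zhang, \emph{Propagation of chaos for moderately interacting particle systems related to singular kinetic McKean--Vlasov SDEs}, preprint, 2024.

\bibitem{HZZ} Z.~Hao, X.~Zhang, X.~Zhao, \emph{Quantitative propagation of chaos and fluctuations for kinetic McKean--Vlasov SDEs with singular interaction kernels}, arXiv:2607.13379.

\bibitem{HL} Z.~He, Z.~Lin, \emph{The mean-field limit for the three-dimensional Coulomb system with independent initial data}, arXiv:2612.42283.

\bibitem{He} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).

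\bibitem{JKY} J.-F.~Jabir, D.~Kinzebulatov, C.~Yue, \emph{Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type drifts, and local blow-ups}, arXiv:2610.17319.

\bibitem{JW} N.~Jiang, J.~Wu, \emph{Quantitative propagation of chaos for the repulsive Vlasov--Riesz--Fokker--Planck equation with rough initial data}, arXiv:2610.40422.

\bibitem{Ki1} D.~Kinzebulatov, \emph{On particle systems and critical strengths of general singular interactions}, Ann. Inst. Henri Poincar\'e Probab. Stat.

\bibitem{Ki2} D.~Kinzebulatov, \emph{Parabolic equations and SDEs with time-inhomogeneous Morrey drift}, NoDEA Nonlinear Differential Equations Appl.

\bibitem{KY} D.~Kinzebulatov, C.~Yue, \emph{Non-local SDEs, critical drifts and local blow-ups}, arXiv:2606.02786.

\bibitem{La0} D.~Lacker, \emph{On a strong form of propagation of chaos for McKean--Vlasov equations}, Electron. Commun. Probab. 23 (2018).

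\bibitem{La} D.~Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. 4 (2023).

\bibitem{LL} D.~Lacker, L.~Le Flem, \emph{Sharp uniform-in-time propagation of chaos}, Probab. Theory Related Fields 187 (2023).

\bibitem{NN} P.~T.~Nam, T.~T.~Nguyen, \emph{Propagation of chaos with singular potentials: A weighted duality approach}, arXiv:2611.25687.

\bibitem{RZ} C.~Ren, X.~Zhang, \emph{Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class}, Bernoulli 31 (2025).

\bibitem{RdF} J.~L.~Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).

\bibitem{SS} T.~Senba, T.~Suzuki, \emph{Weak solutions to a parabolic-elliptic system of chemotaxis}, J. Funct. Anal. 191 (2002).

\bibitem{SV} D.~W.~Stroock, S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

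\bibitem{Sz} A.-S.~Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{Ta} Y.~Tardy, \emph{Weak convergence of the empirical measure for the Keller--Segel model in both subcritical and critical cases}, Electron. J. Probab. 29 (2024).

\end{thebibliography}

\end{document}
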